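\documentclass[11pt]{article}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\begin{document}

\begin{center}
{\Large\textbf{Energy Conservation in Individual Outcomes:}}\\[1mm]
{\Large\textbf{Optimal Bounds and the Two-Spin Flyby}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In arXiv:2212.05328 it is argued that recoil restores energy conservation for every outcome of the two-spin experiment of Carroll and Lodman. Here I determine how far any apparatus can restore it. For a noisy measurement of a finite system, I find the least possible jump of the mean total energy. An algebraic criterion decides whether the least change of the energy distribution falls as a power of the apparatus energy, with a sharp constant, or at least exponentially. For a spin in an unknown state, exactly half of the worst-case jump can be removed. For independent laboratories of any size, preparers included, no experiment which detects a relative delay conserves the energy distribution in every outcome, and the optimal exponent of the violation is found. Finally, the flyby is treated with recoil, which turns out to be exponentially rare in a strong field.
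\end{abstract}

Carroll and Lodman \cite{CL} proposed an experiment in which a flying spin measures a trapped spin, and concluded that the total energy changes by an amount which depends on the outcome. Summhammer \cite{S}, whose abbreviation ENC for their paper I adopt, replied that the recoil of the flying particle would balance the energy in all outcomes. He supported this with a classical picture and an analogous model, and left the calculation open. I will treat the underlying question for every apparatus at once. Result 1 gives the best attainable conservation for a finite system. Result 2 covers systems of any size, including the devices which prepared them. Result 3 supplies the calculation for the flyby in a strong field. It will be seen that exact conservation in every outcome is possible for the states used in ENC, at a price which can be computed, but that the flyby does not achieve it.

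In ENC, particle 1 rests at the origin in a magnetic field $B$ along the $z$-axis, which splits its spin levels by $\omega\propto B$. I set $\hbar=1$. Particle 2, of mass $\mu$, stays outside the field and moves along the line $\vec r=(x,b,0)$. With its kinetic energy restored, the Hamiltonian is
\be\label{ham}
\omega S_1^z-\frac{1}{2\mu}\frac{d^2}{dx^2}+V(x),\qquad
V=\frac{g}{r^3}\left[\vec S_1\cdot\vec S_2-3(\vec S_1\cdot\hat r)(\vec S_2\cdot\hat r)\right].
\ee
Spin 1 starts in an equal superposition of its levels, with arbitrary phase, and spin 2 starts along $x$. After the passage $S_2^y$ is measured.

More generally, consider a system and an apparatus in a product state $\rho\otimes\sigma$ of finite mean energy. Their Hamiltonians $H_1,H_2\ge0$ are counted from the bottoms of their spectra. Before and after the interaction the total energy is $H=H_1+H_2$. The whole process, including the readout, has outcomes $m=1,\dots,M$ and Kraus operators $K_{m\alpha}$. I assume only the usual statistical conservation law, $\sum K_{m\alpha}^\dagger QK_{m\alpha}=Q$ for every spectral projector $Q$ of $H$. Scattering by (\ref{ham}), followed by the measurement of $S_2^y$, is an example.

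Multiplying this law on both sides by $1-Q$ gives $QK_{m\alpha}(1-Q)=0$. The same holds with $Q$ and $1-Q$ exchanged, so every $K_{m\alpha}$ commutes with $H$. Thus a sharp total energy is preserved in every outcome. This known fact \cite{HLM} is the valid core of the argument in \cite{S}. The initial state of ENC, however, has no sharp energy. With $F_m=\sum_\alpha K_{m\alpha}^\dagger K_{m\alpha}$, the probability of outcome $m$ and a final energy in the set $I$ is
\be
P(m,I)=\tr\left[(\rho\otimes\sigma)F_m1_I(H)\right].
\ee
Its marginals are the outcome probabilities $p_m$ and the initial energy distribution $P(I)$. Put $\Delta_m(I)=P(m,I)-p_mP(I)$ and define the \emph{jump} and the \emph{defect} by
\be
J=\sum_m\left|\int E\,\Delta_m(dE)\right|,\qquad
\delta=\frac12\sum_m\int|\Delta_m(dE)|.
\ee
The jump is the average absolute change of $\langle H\rangle$ in a single outcome, which is the quantity discussed in ENC. The defect is the average total variation distance between the energy distribution in a single outcome and the initial one. The condition $\delta=0$ is conservation in every outcome in the sense of Collins and Popescu \cite{CP,CMPP}. It implies $J=0$.

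A classical picture shows what an apparatus can do. Let the spin have energy $0$ or $\omega$ with equal probability. Let the apparatus have one of the energies $0,\omega,\dots,(N-1)\omega$, each with probability $1/N$. A correct report of the initial spin level shifts the distribution of the total energy by $\pm\omega/2$. Recoil cannot undo this, since it only moves energy between the two parts. But only the two extreme totals, $0$ and $N\omega$, say anything about the spin. Suppose that the apparatus tosses a coin in these two cases and reports correctly otherwise. Then its outcome is independent of the total energy. It achieves $\delta=0$ with an error probability of $1/(2N)$.

The closest earlier work concerns particular schemes. Conditional energy changes of an apparatus have been studied in clock models and in the Jaynes--Cummings model \cite{GZ,RJ}, where the role of its initial energy uncertainty was recognized. Building on \cite{APR}, Collins and Popescu \cite{CP} obtain $\delta=0$ for angular momentum on a circle by including the preparer, and expect such conservation to hold generally. An example in \cite{CMPP} shows that it can fail for two preparers unless their common reference frame is included. Conceptual objections to this program are raised in \cite{OSW}. Bounds of the Wigner--Araki--Yanase type \cite{O,NP} do cover all devices, but they limit the accuracy of a measurement and do not address $J$ or $\delta$. The classical counterpart of $\delta=0$ is known as perfect privacy \cite{RG}. To my knowledge, the optimum of $J$ or $\delta$ over all devices has not been determined before.

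Let the system first be finite-dimensional. Write $h$ for $H_1$, and let its distinct levels be $0=e_0<\dots<e_{d-1}=w$, with $d\ge2$. An apparatus \emph{realizes} the measurement $\Pi=(\Pi_m)$ if $p_m=\tr\rho\Pi_m$ for all $\rho$. Fix a measurement whose effects $\Pi_m$ are positive definite, as is the case after adding any amount of white noise. Fix also a nonempty set $\R$ of input states, and define
\be\label{kappa}
\kappa_j=\min_{A_1+\dots+A_M=h^j}\ \sup_{\rho\in\R}\ \sum_m\left|\tr\rho A_m-(\tr\rho\Pi_m)(\tr\rho h^j)\right|,
\ee
where the $A_m$ are Hermitian and need not be positive. This is a distance from a finite-dimensional affine space of functions, so minimizers $A_m^{(j)}$ exist. I take $A_m^{(0)}=\Pi_m$.

Let $n$ be the first index with $\kappa_n>0$, and let $n=\infty$ if there is none. All powers of $h$ are combinations of $1,h,\dots,h^{d-1}$, so either $1\le n\le d-1$ or $n=\infty$. Let $\delta_*(\E)$ be the infimum of $\sup_{\R}\delta$ over all devices which realize $\Pi$ and have $\langle H_2\rangle\le\E$. Finally, let
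\be
c_n=\inf_\nu\|\nu^{(n)}\|,
\ee
where $\nu$ ranges over the probability measures on $[0,\infty)$ with mean at most 1, and the norm is the total mass of the absolute value of the $n$-th distributional derivative.

\medskip\noindent\textbf{Result 1.}
\emph{(a) The least value of $\sup_\R J$ over all devices realizing $\Pi$ is $\kappa_1$.}

\emph{(b) If $n<\infty$, then $0<c_n<\infty$, with $c_1=1$, and}
\be\label{power}
\lim_{\E\to\infty}\E^n\,\delta_*(\E)=\frac{c_n\kappa_n}{2\,n!}.
\ee

\emph{(c) If $n=\infty$, then $\delta_*(\E)\le e^{-c\E}$ for some $c>0$ and all large $\E$.}

\emph{(d) If all states in $\R$ have the same outcome probabilities, some apparatus has $\delta=0$ on all of $\R$. If the ground level is nondegenerate and is populated by two states in $\R$ with different outcome probabilities, then $\delta_*(\E)\ge e^{-C\E}$ for some $C$ and all large $\E$.}
\medskip

The proof uses a description of the apparatus energy shell by energy shell, as in \cite{NP}. Let $Y$ be the random variable given by $H_2$ in the state $\sigma$. The matrices $W_m(I)=\tr_2[(1\otimes\sigma)F_m1_I(H)]$ are positive semidefinite and satisfy
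\be\label{W}
P(m,I)=\tr\rho W_m(I),\qquad
\sum_m\int\varphi(E)\,W_m(dE)=\langle\varphi(Y+h)\rangle,
\ee
where the average is over $Y$. The total mass of $W_m$ is $\Pi_m$.

Conversely, let $q$ be a probability density on $[0,\infty)$. Then any matrix densities with
\be\label{dens}
W_m(E)\ge0,\qquad\sum_mW_m(E)=q(E-h)
\ee
come from an apparatus. Take $H_2$ to be multiplication by $y$ on $L^2[0,\infty)$, with wave function $\sqrt{q(y)}$. On the shell $H=E$ put $F_m=q(E-h)^{-1/2}W_m(E)q(E-h)^{-1/2}$ on the range of $q(E-h)$, and $F_m=1/M$ on its complement. The Kraus operators $\sqrt{F_m}$ commute with $H$, and are produced by an energy-conserving unitary with a degenerate pointer.

For (a), put $A_m=\int(E-\langle Y\rangle)W_m(dE)$. By (\ref{W}) these matrices sum to $h$, and $\int E\,\Delta_m(dE)=\tr\rho A_m-p_m\tr\rho h$. Hence $\sup_\R J\ge\kappa_1$. To attain this, let $q$ be uniform on $[0,L]$. Outside $[w,L]$ put $W_m(E)=q(E-h)/M$. Inside put
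\be\label{flat}
W_m(E)=\frac{\Pi_m}{L}+X_m+\frac{2E-L-w}{L}\,X_m'.
\ee
The conditions $\int W_m\,dE=\Pi_m$ and $\int(E-L/2)W_m\,dE=A_m^{(1)}$ fix $X_m$ and $X_m'$ uniquely. Without these two terms they fail by $O(1/L)$ and $O(1)$, respectively. Hence $X_m,X_m'=O(L^{-2})$, and (\ref{flat}) is positive for large $L$. The sums over $m$ of both conditions already hold without the two terms, so $\sum X_m=\sum X_m'=0$ and (\ref{dens}) is satisfied. This proves (a). With one fixed $L$, the construction also realizes every measurement in a neighborhood of $\Pi$.

For the upper bounds it is convenient to let $q$ have a small mass $\eta^2$ at negative energies. This can be repaired as follows. Construct the apparatus on $L^2(\mathbb R)$, restrict its wave function to $y\ge0$, normalize it, and compress the $F_m$ to that subspace. They still commute with $H$. The state moves by $\eta$ in trace distance, so the defect changes by $O(\eta)$ and the new measurement is $\Pi'=\Pi+O(\eta)$. Now, with probability $\lambda=C\eta$, use instead the apparatus (\ref{flat}) for the measurement $\Pi+(1-\lambda)(\Pi-\Pi')/\lambda$. This lies in the above neighborhood if the constant $C$ is large. The random choice is itself an apparatus, on the direct sum of the two spaces. It realizes $\Pi$ exactly, and its defect differs from the original one by $O(\eta)$.

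For the upper bound in (b), take an admissible $\nu$ with $\|\nu^{(n)}\|<\infty$. Dilate it by $\E-2\sqrt\E$, shift it upward by $\sqrt\E$, and convolve it with $\gamma/(\pi\cosh\gamma y)$, where $\gamma=\E^{-1/4}$. The resulting density obeys
\be\label{smooth}
|q^{(j)}|\le C_j\gamma^jq,\qquad
\|q^{(n)}\|\le\frac{\|\nu^{(n)}\|+o(1)}{\E^n},\qquad
\|q^{(n+1)}\|=O(\gamma\E^{-n}).
\ee
Let $T(E)=q(E-h)-\sum_{j\le n}(-h)^jq^{(j)}(E)/j!$ be the Taylor remainder, and put
\be
W_m(E)=\sum_{j=0}^n\frac{(-1)^j}{j!}\,q^{(j)}(E)\,A_m^{(j)}+\frac{T(E)}{M}.
\ee
These matrices sum to $q(E-h)$ and integrate to $\Pi_m$. By (\ref{smooth}) they equal $q(E)[\Pi_m+O(\gamma)]$, so they are positive for large $\E$. For $\rho\in\R$ all orders below $n$ cancel in $\Delta_m$, whose density is
\be
\frac{(-1)^n}{n!}\,q^{(n)}(E)\left[\tr\rho A_m^{(n)}-p_m\tr\rho h^n\right]+\left(\frac1M-p_m\right)\tr\rho T(E).
\ee
Since $\int\|T\|\,dE=O(\|q^{(n+1)}\|)$, this gives $2\,n!\,\E^n\delta\le\kappa_n\|\nu^{(n)}\|+o(1)$. The negative tail of $q$ decays exponentially and has mass $O(e^{-\E^{1/4}})$, and the mean of $q$ is at most $\E-\sqrt\E$. The repair therefore preserves both this estimate and the energy constraint.

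For the lower bound, take any apparatus and a smooth real function $\varphi$ of compact support with $|\varphi|\le1$. Taylor's formula gives
\be
\left\langle\varphi\Big(\frac{Y+h}{\E}\Big)\right\rangle=\sum_{j=0}^na_jh^j+T,\qquad
a_j=\frac{\langle\varphi^{(j)}(Y/\E)\rangle}{j!\,\E^j},
\ee
where now $T=O(\E^{-n-1})$, uniformly in the apparatus. By (\ref{W}), the matrices
\be
X_m=\int\varphi(E/\E)\,W_m(dE)-\sum_{j<n}a_jA_m^{(j)}-\frac TM
\ee
sum to $a_nh^n$. For $\rho\in\R$,
\be
\int\varphi(E/\E)\,\Delta_m(dE)=\tr\rho X_m-a_np_m\tr\rho h^n+O(\E^{-n-1}).
\ee
The definition (\ref{kappa}) now gives $2\sup_\R\delta\ge|a_n|\kappa_n-O(\E^{-n-1})$. Along any sequence of devices with $\E\to\infty$, the laws of $Y/\E$ have mean at most 1. A subsequence therefore converges weakly to an admissible $\nu$. Along it, $\liminf2\,n!\,\E^n\sup_\R\delta\ge\kappa_n|\int\varphi^{(n)}d\nu|$ for every $\varphi$. The supremum over $\varphi$ is $\kappa_n\|\nu^{(n)}\|\ge\kappa_nc_n$, which proves (\ref{power}).

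A smooth bump shows that $c_n<\infty$. The Fourier transform of an admissible $\nu$ has modulus at least $1/2$ at frequency $1/2$, so $c_n\ge2^{-n-1}$. For $n=1$, the density of $\nu$ is at most $\|\nu'\|/2$, so its mean is at least $1/\|\nu'\|$. Thus $c_1\ge1$, with equality for the uniform density on $[0,2]$.

For (c), write the spectral projectors $Q_a$ of $h$ as Lagrange polynomials in $h$, and replace each $h^j$ by $A_m^{(j)}$. This gives Hermitian matrices $G_{ma}$ with $\sum_mG_{ma}=Q_a$, $\sum_aG_{ma}=\Pi_m$, and $\tr\rho G_{ma}=p_m\tr\rho Q_a$ on $\R$. Put
\be
q(y)=\frac\gamma2\,e^{-\gamma|y-\E/2|},\qquad W_m(E)=\sum_aG_{ma}\,q(E-e_a).
\ee
Again $W_m(E)=q(E)[\Pi_m+O(\gamma)]$, which is positive for a small fixed $\gamma$. This scheme realizes $\Pi$ with $\Delta_m=0$ on $\R$. The repair costs $O(e^{-\gamma\E/4})$, which proves (c).

For the first half of (d), let $p_m$ be the common probabilities, let $q$ be uniform on $[0,L]$, and put
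\be
W_m(E)=p_m\,q(E-h)+\frac{\Pi_m-p_m}{L-w}\,1_{[w,L]}(E).
\ee
On $[w,L]$ this equals $(\Pi_m-p_mw/L)/(L-w)$, so (\ref{dens}) holds for large $L$. The integral is $\Pi_m$. The second term has zero expectation on $\R$, so $\delta=0$.

For the second half, let $\delta$ be the larger defect of the two states, and choose an outcome $m$ whose probabilities differ. Put $G(x)=\mathrm{Prob}(Y<x)$ and $X=W_m([0,x))$. Since $0\le X\le G(x-h)$, every entry of $X$ in the energy basis, except $X_{00}$, has modulus at most $\sqrt{G(x)G(x-e_1)}$. Therefore
\be
\Delta_m([0,x))=\rho_{00}\left[X_{00}-p_mG(x)\right]+O\left(\sqrt{G(x)G(x-e_1)}\right).
\ee
The left side has modulus at most $\delta$. Divide by $\rho_{00}$ and subtract the equations for the two states, which eliminates $X_{00}$. The inequality of arithmetic and geometric means then gives $G(x)\le C'[\delta+G(x-e_1)]$, with $C'\ge1$ independent of the apparatus. From $G(0)=0$ follows $G(je_1)\le(2C')^j\delta$. But $G(je_1)\ge1/2$ once $je_1\ge2\E$, by Markov's inequality. This completes the proof of Result 1.

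Every value of $n$ occurs. For $1\le n<d$, take $\Pi_\pm=(1\pm ch^n)/2$ with a small $c>0$, and let $\R$ consist of the states whose first $n-1$ energy moments equal those of the maximally mixed state. The case $n=\infty$ occurs, for instance, when the density matrices in $\R$ are linearly independent.

For the spin of ENC everything is explicit. Let $h=\mathrm{diag}(0,\omega)$, and let its level be measured with error probability $0<\epsilon<1/2$, so that $\Pi_1=\mathrm{diag}(\epsilon,1-\epsilon)$. If $u$ is the upper population, the product in (\ref{kappa}) is $\omega[\epsilon u+(1-2\epsilon)u^2]$. The best uniform approximation of $u^2$ on $[0,1]$ by a straight line has error $1/8$, and the two outcomes contribute equally. If $\R$ contains all states, we obtain
\be\label{half}
\min\,\sup_\R J=\frac{(1-2\epsilon)\,\omega}{4},\qquad
\delta_*(\E)\sim\frac{(1-2\epsilon)\,\omega}{8\E}.
\ee
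An apparatus whose errors are independent of its energy has $J=2(1-2\epsilon)\omega u(1-u)$, with maximum $(1-2\epsilon)\omega/2$. So the best apparatus removes \emph{exactly half} of the worst-case jump, however small its error. Some error is necessary: for $\epsilon=0$ each $W_m$ is supported on one level, and nothing is removed.

If $\R$ contains only the equal superpositions used in ENC, then $\delta=0$ is possible by (d). Its price is
\be\label{price}
\langle H_2\rangle\ge\frac{1-2\epsilon}{4\epsilon}\,\omega .
\ee
Indeed, averaging the condition $\Delta_1=0$ over the phase gives
\be
W_1(I)_{00}+W_1(I)_{11}=\tfrac12\left[\mathrm{Prob}(Y\in I)+\mathrm{Prob}(Y+\omega\in I)\right].
\ee
The left side is at least $\mathrm{Prob}(Y+\omega\in I)-\epsilon$. Taking $I=[j\omega,\infty)$ shows that $\lfloor Y/\omega\rfloor$ assumes each value with probability at most $2\epsilon$. Adding an independent uniform variable on $[0,1]$ gives a density bounded by $2\epsilon$, whose mean is at least $1/(4\epsilon)$. This proves (\ref{price}). The coin-tossing apparatus described earlier attains it whenever $1/(2\epsilon)$ is an integer.

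One may object, following \cite{CP}, that the preparer has been left out. So let both parts now be arbitrary laboratories with $H_1,H_2\ge0$. The first may contain the spin and any chain of preparers, entangled in any way. Run the same process on $\rho\otimes\sigma$ and on $e^{-itH_1}\rho\,e^{itH_1}\otimes\sigma$, for some $t>0$. Call the outcome probabilities $p_m$ and $p_m'$, and let $\delta$ be the larger of the two defects. If the measurement does not act on the preparers, their free evolution does not affect $P(m,I)$. The two runs then differ only by the precession phase of the spin.

\medskip\noindent\textbf{Result 2.}
\emph{Let $0<f<1$. If $\sum_m\sqrt{p_mp_m'}\le f$ and $\langle H\rangle\le\bar E$, then for every $0<\ell<\ln(1/f)$}
\be\label{clock}
\delta\ge\frac{(e^{-\ell}-f)^2}{8}\,\exp\left[-\frac{(\bar Et+4\ell)^2}{16\,\ell}\right].
\ee
\emph{The exponent is optimal. At fixed $f$ and $t$, the infimum over all such experiments satisfies}
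\be\label{gauss}
\ln\inf\delta\sim-\frac{(\bar Et)^2}{16\ln(1/f)}\qquad(\bar E\to\infty).
\ee

The idea is that, if $\delta$ is small, the state can be filtered toward low energy without changing the outcome statistics. This cannot continue indefinitely, because near the bottom of the spectrum a delay has no effect.

Put $\tau=t/2$ and $U=e^{-i\tau(H_1-H_2)}$. Since the $F_m$ commute with $H$, the delay may be replaced by $U$. The function $Z(z)=\langle e^{-zH}\rangle=Z_1(z)Z_2(z)$ is analytic for $\mathrm{Re}\,z>0$ and continuous up to the imaginary axis. For $s\ge0$ define the filtered state
\be
\Omega_s=e^{-sH/2}(\rho\otimes\sigma)e^{-sH/2}/Z(s).
\ee
Its outcome probabilities are $p_m(s)=p_m+\int e^{-sE}\Delta_m(dE)/Z(s)$. Hence
\be
\sum_m\left(\sqrt{p_m(s)}-\sqrt{p_m}\right)^2\le\sum_m|p_m(s)-p_m|\le\frac{2\delta}{Z(s)},
\ee
and likewise for the probabilities $p_m'(s)$ of $U\Omega_sU^\dagger$. Now $\tr\Omega_sU=Z_1(s+i\tau)Z_2(s-i\tau)/Z(s)$. The Cauchy--Schwarz inequality, applied to each term of $\sum_m\tr\Omega_sF_mU$, gives
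\be
\frac{|Z(s\pm i\tau)|}{Z(s)}=|\tr\Omega_sU|\le\sum_m\sqrt{p_m(s)p_m'(s)}\le f+2\sqrt{\frac{2\delta}{Z(s)}}.
\ee
With $\zeta=8\delta/(e^{-\ell}-f)^2$ it follows that
\be\label{side}
|Z(s\pm i\tau)|\le e^{-\ell}Z(s)\qquad\text{whenever }Z(s)\ge\zeta.
\ee
If $\zeta\ge1$, then (\ref{clock}) already holds. Otherwise take any $s_0>0$ with $Z(s_0)\ge\zeta$. Since $Z(s)$ is nonincreasing, (\ref{side}) holds on $[0,s_0]$. Put $\Lambda=-\ln Z(s_0)$ and consider
\be
\Phi(z)=Z(z)\exp\left[\frac{\Lambda z}{s_0}+\frac{\ell}{\tau^2}\,z(s_0-z)\right]
\ee
on the rectangle $0\le\mathrm{Re}\,z\le s_0$, $|\mathrm{Im}\,z|\le\tau$. On the vertical sides $|\Phi|\le e^\ell$, because $|Z(z)|\le Z(\mathrm{Re}\,z)$. On the horizontal sides $|\Phi(s\pm i\tau)|\le\Phi(s)$, by (\ref{side}). A maximum of $|\Phi|$ inside a horizontal side would thus also be attained at an interior point. By the maximum principle, $|\Phi|\le e^\ell$ throughout.

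Jensen's inequality gives $Z(s)\ge e^{-s\bar E}$. If $s_0\ge\tau$, the bound $\Phi(\tau)\le e^\ell$ therefore implies
\be\label{amgm}
\frac{\Lambda\tau}{s_0}+\frac{\ell s_0}{\tau}\le\bar E\tau+2\ell.
\ee
If $s_0<\tau$, the same follows from $\Lambda\le s_0\bar E$. So the admissible $s_0$ are bounded, and by continuity the largest one has $Z(s_0)=\zeta$. For it, the left side of (\ref{amgm}) is at least $2\sqrt{\ell\ln(1/\zeta)}$. This proves (\ref{clock}). Letting first $\bar E\to\infty$ and then $\ell\to\ln(1/f)$ gives the lower bound in (\ref{gauss}).

For the upper bound, fix $v>2\ln(1/f)/\tau^2$, and then $f'$ with $e^{-v\tau^2/2}<f'<f$. Give each laboratory the energy wave function $\exp[-(y-E_1/2)^2/(2v)]$ on $y\ge0$, normalized. In the variables $E=y_1+y_2$ and $\xi=y_1-y_2$, the probability density is proportional to
\be
\exp\left[-\frac{(E-E_1)^2+\xi^2}{2v}\right],\qquad|\xi|\le E.
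\ee
On each shell the two states are pure and differ by the factor $e^{-i\tau\xi}$. Their overlap is independent of $E_1$ and tends to $e^{-v\tau^2/2}$ as $E\to\infty$. It is therefore at most $f'$ above some fixed $E_0$. Two pure states with overlap $2\sqrt{\epsilon(1-\epsilon)}$, where $\epsilon\le1/2$, can be distinguished with error probability $\epsilon$ for each \cite{H}. On every shell above $E_0$, use this measurement and add random errors until $2\sqrt{\epsilon(1-\epsilon)}=f'$. Below $E_0$, toss a coin. The outcome probabilities do not depend on $E$ above $E_0$, so
\be
\delta\le2\,\mathrm{Prob}(E<E_0)=\exp\left[-(1+o(1))\frac{E_1^2}{2v}\right].
\ee
As $E_1\to\infty$, we have $\sum_m\sqrt{p_mp_m'}\to f'$ and $\langle H\rangle=E_1+o(1)$. Letting $v$ decrease to $8\ln(1/f)/t^2$ completes the proof of Result 2.

For energy, the kind of failure found in \cite{CMPP} is thus unavoidable. No choice of preparers and devices gives $\delta=0$ in both runs once a delay between independent laboratories is detected. The cause is that energy is bounded below. For a quantity such as momentum the Gaussians need no truncation, and the same construction gives $\delta=0$. Laboratories which are already correlated through a common reference frame are not covered by Result 2.

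It remains to see what the flyby (\ref{ham}) actually does. Let the incoming wave numbers $k$ lie in a fixed compact interval of $(0,\infty)$, over which the kinetic energy varies by $w_2$. Let $\theta=2\mu g/(kb^2)$. The choice made in ENC is $\theta=\pi$.

\medskip\noindent\textbf{Result 3.}
\emph{Let $\omega\to\infty$ at any fixed coupling $g$. For every $0<\beta<b$, the probability that particle 2 changes its kinetic energy is $O(e^{-2\beta\sqrt{2\mu\omega}})$. The elastic amplitudes agree, up to $O(\omega^{-1/2})$, with those of the field-independent potentials $\pm g/(4r^3)$. Given $\epsilon>0$, suppose that $\theta=\pi$ at the central wave number, that $kb$ is large enough, and that the momentum spread is small enough. Then the initial state of ENC has, for all large $\omega$,}
\be\label{fly}
J\ge(1-2\epsilon)\frac\omega2-w_2,\qquad\delta\ge\frac12-\epsilon.
\ee

Exponential suppression of inelastic collisions goes back to Landau and Teller \cite{LT}; rigorous semiclassical versions can be found in \cite{Joye}. The proof below uses the standard method of complex translation.

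Since $\hat r$ lies in the $xy$-plane, $V$ acts separately on the pairs $\{\uparrow\uparrow,\downarrow\downarrow\}$ and $\{\uparrow\downarrow,\downarrow\uparrow\}$. Its diagonal entries are $+g/(4r^3)$ in the first pair and $-g/(4r^3)$ in the second. All entries are analytic in $|\mathrm{Im}\,x|<b$ and are $O(|x|^{-3})$, uniformly for $|\mathrm{Im}\,x|\le\beta$. In either pair, list the incoming channel first. The other channel has wave number $k'=\sqrt{k^2\pm2\mu\omega}$. If spin 1 starts in its lower level, $k'$ is positive imaginary for large $\omega$ and that channel is closed. The Lippmann--Schwinger equation for the shifted potential $V(x+y)$ reads
\be\label{LS}
\psi_y(x)=\begin{pmatrix}e^{ikx}\\0\end{pmatrix}
-i\mu\int\begin{pmatrix}e^{ik|x-x'|}/k&0\\0&e^{ik'|x-x'|}/k'\end{pmatrix}V(x'+y)\,\psi_y(x')\,dx'.
\ee
Work in the Hilbert space with squared norm $\int|\psi|^2(1+x^2)^{-3/2}dx$. There the integral operator is Hilbert--Schmidt and analytic in $y$ on the disc $|y|\le\beta$. Its second row has norm $O(1/|k'|)$.

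Dropping this row leaves a triangular operator. Its nonzero diagonal block $T_y$ is the operator of the scalar problem with potential $\pm g/(4r^3)$, shifted by $y$. For real $y$ the operator $1-T_y$ is invertible, since a null vector would be a purely outgoing solution, and flux conservation forces such a solution to vanish. The traces of $T_y^j$, $j\ge2$, are independent of real $y$, and hence of complex $y$. So is the regularized Fredholm determinant, and $1-T_y$ is invertible on the whole disc. By compactness and a Neumann series, (\ref{LS}) has for large $\omega$ a unique solution, analytic in $y$ and bounded uniformly in $y$, $k$ and $\omega$. It differs from the scalar solution by $O(1/|k'|)$. This proves the statement on the elastic amplitudes.

If the second channel is open, its forward and backward amplitudes are
\be
a_\pm(y)=\frac{\mu}{ik'}\int e^{\mp ik'x}\left[V(x+y)\psi_y(x)\right]_2dx .
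\ee
They are $O(1/k')$ on the disc. Translation gives $a_\pm(y)=e^{i(\pm k'-k)y}a_\pm(0)$ for real $y$, and by analyticity on the whole disc. At $y=\mp i\beta$ this yields $|a_\pm(0)|\le Ce^{-\beta(k'-k)}/k'$. The inelastic probability $(k'/k)(|a_+(0)|^2+|a_-(0)|^2)$ therefore obeys the stated bound.

In the scalar problem, variation of constants with $\psi=\alpha_1e^{ikx}+\alpha_2e^{-ikx}$ gives
\be
\frac{d}{dx}\begin{pmatrix}\alpha_1\\\alpha_2\end{pmatrix}
=\mp\frac{i\theta b^2}{8r^3}\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}\begin{pmatrix}\alpha_1\\\alpha_2\end{pmatrix}.
\ee
At fixed $\theta$, one integration by parts shows that the oscillating entries change the transfer matrix by $O(1/(kb))$. The transmission amplitudes are thus $e^{\mp i\theta/4}+O(1/(kb))$. For $\theta=\pi$ these phases turn spin 2 to $+y$ or $-y$, according to the level of spin 1. Under the stated conditions, the outcome therefore identifies the initial level with error at most $\epsilon$.

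Once $\omega>w_2$, the two components of the initial superposition occupy disjoint ranges of $H$ and do not interfere in $P(m,I)$. The outcome agrees with the range with probability at least $1-\epsilon$, whereas independence would give $1/2$. This is the bound on $\delta$. On the two ranges, $E-\langle H\rangle$ lies within $w_2$ of $\pm\omega/2$. Labeling the outcomes by $m=\pm1$ and using $J\ge\langle m(E-\langle H\rangle)\rangle$ gives the bound on $J$. This proves Result 3.

The classical expectation in \cite{S}, that a strong field makes the trapped spin hard to turn, is therefore correct. But the measurement does not need to turn it. The information is carried by an elastic phase, and the mean energy given to particle 2 tends to zero while the jump grows in proportion to $B$. Result 3 retains the fixed trap and the straight path of ENC. The lower bounds in (\ref{half}) and (\ref{price}) need neither: they hold for any motion, trap or field source which is counted as part of an initially independent apparatus.

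\end{document}
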